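\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\usepackage[margin=1in]{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ch}[1]{\langle #1\rangle}
\newcommand{\ed}[1]{\mathrel{\overset{#1}{\text{---}}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the classification of rank three\\
Nichols algebras of diagonal type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reprove J.~Wang's classification of the rank three Nichols algebras of diagonal
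type with finitely many roots. The proof looks at a chamber in which a coordinate of
the Weyl vector is as large as possible. It treats all characteristics at once,
including zero, and uses neither a computer nor an earlier classification.
\end{abstract}

\section*{Introduction}

The lifting method of N.~Andruskiewitsch and H.-J.~Schneider~\cite{AS} for pointed
Hopf algebras requires one to know which Nichols algebras of diagonal type have a
finite root system. In characteristic zero the answer is due to
I.~Heckenberger~\cite{H05,H09}. In positive characteristic, rank two was settled by
J.~Wang and Heckenberger~\cite{WH}, rank three by Wang~\cite{W3}, and the higher
ranks in~\cite{W4,LYQW}. This paper gives a short proof of the main theorem
of~\cite{W3}, and with it of the rank three classification in~\cite{H05}.

Both earlier proofs in rank three rest on another classification.
Heckenberger~\cite{H05} intersects the root system with planes and applies the list
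of rank two. Wang~\cite{W3} starts from the 55 finite Weyl groupoids of rank three,
which M.~Cuntz and Heckenberger~\cite{CH} determined by computer. A second
computation finds in each of them a point whose neighbors have prescribed Cartan
matrices. This leads to nineteen cases, several of them subdivided according to the
characteristic. The converse is obtained by comparison with~\cite{H05}.

We replace these inputs by one linear identity. Call the coordinates of the half sum
of the positive roots, with respect to the simple roots, the \emph{weights} of a
chamber. The $i$-th reflection changes only the $i$-th weight, by the rule
\[
 v_i+v_i'=1-\sum_{j\ne i}a_{ij}v_j ,
\]
where $(a_{ij})$ is the Cartan matrix. Near the largest weight, the entries of the
Cartan matrices must therefore be small, and this determines the Dynkin diagram. Six
short cases need an argument. The characteristic matters only for naming the
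resulting row of the table.

The closest precursor is the theorem of Heckenberger and L.~Vendramin that a
connected indecomposable finite Cartan graph has a point with a Cartan matrix of
finite type \cite[Theorem~4.2]{HV}, see also \cite[Chapter~10]{HS20}. The use of an
extremal point to obtain such a matrix comes from there, and the behavior of the Weyl
vector under reflections is classical. What we add is the use of the largest weight
to control chambers several reflections away. The division into the types $A_3$,
$B_3$, $C_3$ is as in~\cite{W3}. Our check of finiteness is a version of the numbers
game of S.~Mozes~\cite{Mo}.

Section~\ref{se:pre} states the general facts on reflections that we take from the
literature. Section~\ref{se:weights} introduces the weights and the extremal chamber.
The classification, Theorem~\ref{th:main}, is proved in Section~\ref{se:class}, and
the tables are at the end.

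We work over a field $\Bbbk$ of characteristic $p\ge0$. The set of elements of order
$n$ in $\Bbbk^*$ is denoted by $G'_n$, and $(n)_z=1+z+\dots+z^{n-1}$. Note that
$G_n'$ is empty if $p\mid n$, that $-1=1$ if $p=2$, and that $(3)_z=0$ means
$z\in G_3'$ if $p\ne3$ and $z=1$ if $p=3$.

\section{Preliminaries}\label{se:pre}

\subsection{Root systems, chambers, and Weyl groupoids}

Let $I=\{1,2,3\}$ and let $V$ be a braided vector space with basis $(x_i)_{i\in I}$
and braiding $x_i\otimes x_j\mapsto q_{ij}x_j\otimes x_i$, where $q_{ij}\in\Bbbk^*$.
We regard $M=(\Bbbk x_i)_{i\in I}$ as a tuple of Yetter--Drinfel'd modules over an
abelian group. Let $(\alpha_i)_{i\in I}$ be the standard basis of $\ZZ^3$ and let
$\chi$ be the bicharacter on $\ZZ^3$ with $\chi(\alpha_i,\alpha_j)=q_{ij}$. For
$z,e\in\Bbbk^*$ put
\[
 \ell(z,e)=\min\{m\in\NN_0\mid (m+1)_z(z^me-1)=0\}\in\NN_0\cup\{\infty\}.
\]
The following three facts are all that we need about Nichols algebras. They go back
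to \cite[Theorem~2]{Kh}, \cite[Lemma~3.7]{AS} and~\cite{H06}. For arbitrary fields
see~\cite{AHS} and \cite[Sections~4 and~6]{HS10}.
\begin{enumerate}
\item[(R1)] The Nichols algebra $\cB(V)$ is \textbf{decomposable}: as a
Yetter--Drinfel'd module graded by $\deg x_i=\alpha_i$, it is an ordered tensor
product $\bigotimes_l\cB(W_l)$ with homogeneous one-dimensional $W_l$. The set
$\Delta_+\subset\NN_0^3$ of the degrees of the $W_l$ depends only on $M$. The set of
\textbf{roots} $\Delta=\Delta^{[M]}=\Delta_+\cup-\Delta_+$ meets $\ZZ\alpha_i$ in
$\{\pm\alpha_i\}$.
\item[(R2)] Let $i\ne j$, $m_{ij}=\ell(q_{ii},q_{ij}q_{ji})$ and $k\in\NN_0$. Then
$\alpha_j+k\alpha_i\in\Delta$ if and only if $(\mathrm{ad}_c\,x_i)^k(x_j)\ne0$, if
and only if $k\le m_{ij}$.
\item[(R3)] Suppose that $m_{ij}<\infty$ for both $j\neq i$. Define
$s_i\in\mathrm{Aut}(\ZZ^3)$ by $s_i\alpha_i=-\alpha_i$ and
$s_i\alpha_j=\alpha_j+m_{ij}\alpha_i$. The reflected tuple $R_i(M)$ has the braiding
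matrix $(\chi(s_i\alpha_j,s_i\alpha_k))_{j,k}$, and
$\Delta^{[M]}=s_i(\Delta^{[R_i(M)]})$.
\end{enumerate}

As in~\cite{H05}, we keep $\chi$ and $\Delta$ fixed and move the basis. For an
ordered basis $X=(\beta_1,\beta_2,\beta_3)$ of $\ZZ^3$ and $i\ne j$ let
\[
 q_i=\chi(\beta_i,\beta_i),\qquad
 e_{ij}=\chi(\beta_i,\beta_j)\chi(\beta_j,\beta_i),\qquad
 m_{ij}=m_{ij}^X=\ell(q_i,e_{ij}).
\]
The \textbf{Dynkin diagram} of $X$ has the vertices $1,2,3$, labeled by
$q_1,q_2,q_3$, and an edge labeled $e_{ij}$ between $i$ and $j$ if $e_{ij}\ne1$. Its
Cartan matrix has the off-diagonal entries $-m_{ij}$. If $m_{ij}<\infty$ for both
$j\ne i$, then $r_iX$ is the basis obtained by replacing $\beta_i$ by $-\beta_i$ and
$\beta_j$ by $\beta_j+m_{ij}\beta_i$. One has $r_ir_iX=X$. A \textbf{chamber} is a
basis reached from the standard one by such reflections. The diagram $\cD$ of the
standard basis is the Dynkin diagram of $V$, and $(q_{ij})$ is
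\textbf{indecomposable} if $\cD$ is connected.

The tuple $M$ \textbf{admits all reflections} if the $m_{ij}^X$ are finite for all
chambers $X$. In that case the points of the Cartan graph $\cC(M)$ are the diagrams
of the chambers, with their numbered vertices. Its \textbf{exchange graph} joins the
diagrams of $X$ and $r_iX$ by an edge $i$ when they differ. The Weyl groupoid
$\cW(\cC(M))$ is generated by the maps $s_i$ between these points. It is connected,
and its morphisms with target $\cD$ correspond bijectively to the chambers, by taking
the image of the standard basis. So it is finite if and only if there are finitely
many chambers.

By (R3), the statements on roots in (R1) and (R2) hold with respect to every chamber
$X$. Hence the sets $\Delta^X_+=\Delta\cap\sum_i\NN_0\beta_i$ satisfy
$\Delta=\Delta_+^X\cup-\Delta_+^X$ and
\begin{equation}\label{eq:flip}
 \Delta_+^{r_iX}=(\Delta_+^X\setminus\{\beta_i\})\cup\{-\beta_i\}.
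\end{equation}
We include the proof of the following standard consequence.

\begin{lemma}\label{le:finite}
The following are equivalent.
\begin{enumerate}
\itemsep=0pt
\item[(i)] $\Delta$ is finite.
\item[(ii)] $M$ admits all reflections and there are finitely many chambers.
\item[(iii)] Some chamber is contained in $-\Delta_+$.
\end{enumerate}
If they hold, then every root belongs to a chamber.
\end{lemma}

\begin{proof}
Chambers are triples of roots, so (i) and (R2) give (ii). Assume (ii). By
\eqref{eq:flip} the sets $\Delta_+\setminus\Delta_+^X$ are finite, and a chamber $X$
for which this set is largest has no member in $\Delta_+$. Assume (iii), and take a
sequence of reflections from the standard basis to such a chamber. Every root changes
sign on the way. By \eqref{eq:flip} each step changes the sign of just one pair
$\pm\beta_i$, and both roots of this pair belong to chambers.
\end{proof}

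\subsection{Reflections of Dynkin diagrams}

We write a diagram as $[q_1,q_2,q_3;e_{12},e_{23},e_{13}]$. A chain is abbreviated by
reading its labels from left to right:
\[
 \ch{a,x,b,y,c}=[a,b,c;x,y,1],\qquad x,y\ne1 .
\]
Clearly $\ell(z,e)=0$ if and only if $e=1$. For $e\ne1$ we constantly use that
\begin{equation}\label{eq:small}
\begin{aligned}
 \ell(z,e)=1&\iff z=-1\ \text{ or }\ ze=1,\\
 \ell(z,e)\le2&\iff \ell(z,e)=1\ \text{ or }\ z^2e=1\ \text{ or }\ (3)_z=0.
\end{aligned}
\end{equation}
Let $\{i,j,k\}=I$, $t_j=q_i^{m_{ij}}e_{ij}$ and $t_k=q_i^{m_{ik}}e_{ik}$. Expanding
$\chi$, as in~\cite{H05}, gives the labels of $r_iX$:
\begin{equation}\label{eq:refl}
 q_i'=q_i,\qquad q_j'=q_jt_j^{m_{ij}},\qquad e_{ij}'=e_{ij}t_j^{-2},\qquad
 e_{jk}'=e_{jk}t_j^{m_{ik}}t_k^{m_{ij}}.
\end{equation}
We call $i$ a \textbf{Cartan vertex} if $t_j=t_k=1$. Then $r_i$ does not change the
diagram. By \eqref{eq:refl} a disconnected diagram stays disconnected under
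reflections. Thus if $\cD$ is connected, so is the diagram of every chamber. The most
frequent instances of \eqref{eq:refl} are the following and their mirror images:
\begin{align}
 r_1\ch{-1,x,b,y,c}&=\ch{-1,x^{-1},-bx,y,c},\label{eq:r1}\\
 r_2\ch{a,x,-1,y,c}&=[-ax,-1,-cy;x^{-1},y^{-1},xy],\label{eq:r2}\\
 r_3\ch{a,x,b,y,c}&=\ch{a,x,bcy^2,(cy)^{-1},c}
 \quad\text{if $(3)_c=0$ and $m_{32}=2$.}\label{eq:r3}
\end{align}
We write $X=\ch{\dots}$ or $X=[\dots]$ to say that the chamber $X$ has this diagram.

\section{Weights on Cartan graphs of rank three}\label{se:weights}

In this section $\cD$ is connected and $\Delta$ is finite.

\begin{defn}
The \textbf{weights} of a chamber $X=(\beta_1,\beta_2,\beta_3)$ are the positive
numbers $v_1,v_2,v_3$ given by
\[
 \rho^X=\frac12\sum_{\alpha\in\Delta_+^X}\alpha=v_1\beta_1+v_2\beta_2+v_3\beta_3 .
\]
The largest number that is a weight of some chamber is denoted by $N$.
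\end{defn}

\begin{lemma}\label{le:exchange}
The weights of $r_iX$ are those of $X$, except that $v_i$ is replaced by
\begin{equation}\label{eq:exchange}
 v_i'=1+\sum_{j\ne i}m_{ij}v_j-v_i .
\end{equation}
If $i$ is a Cartan vertex, then $v_i'=v_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:flip},
\[
 \rho^{r_iX}=\rho^X-\beta_i=\sum_{j\ne i}v_j(\beta_j+m_{ij}\beta_i)+v_i'(-\beta_i).
\]
If $i$ is a Cartan vertex, then $X$ and $r_iX$ have the same diagram. By
\eqref{eq:refl}, the linear map sending $X$ to $r_iX$ commutes with all sequences of
reflections, and so it permutes the chambers. By Lemma~\ref{le:finite} it preserves
$\Delta$. Hence it sends $\rho^X$ to $\rho^{r_iX}$.
\end{proof}

We call $v_i'$ the \textbf{new weight} of $r_iX$. Since it is at most $N$,
\begin{equation}\label{eq:top}
 \sum_{j\ne i}m_{ij}v_j<2N\qquad\text{for every chamber and every $i\in I$.}
\end{equation}

\begin{prop}\label{pr:extremal}
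After a renumbering of $I$ there is a chamber $X=\ch{a,x,b,y,c}$, with weights
$(u,v,w)$, such that $N=\max\{u,v,w\}$, $m_{12}=m_{21}=1$, $m_{23}m_{32}\le2$, and
\begin{equation}\label{eq:extremal}
 2u\ge v+1,\qquad 2v\ge u+m_{23}w+1,\qquad 2w\ge m_{32}v+1 .
\end{equation}
\end{prop}

\begin{proof}
Among the chambers with a weight $N$ choose $X$ such that $v_1+v_2+v_3$ is maximal.
Then $v_i'\le v_i$ for all $i$. Indeed, this is clear if $v_i=N$, and otherwise
$r_iX$ still has a weight $N$. So $2v_i\ge1+\sum_{j\ne i}m_{ij}v_j$ for all $i$. For
a triangle this fails at a vertex of smallest weight. Hence the diagram is a chain,
say with middle vertex $2$, and
\[
 4v_2>2m_{21}v_1+2m_{23}v_3>(m_{12}m_{21}+m_{23}m_{32})v_2 .
\]
Thus one of the two products is $1$ and the other is at most $2$.
\end{proof}

\begin{lemma}\label{le:triangle}
In Proposition~\ref{pr:extremal} suppose that $b=-1$ and $xy\ne1$, and let $T=r_2X$.
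Then $N=v$ and $m_{13}^T,m_{31}^T\le2$.
\end{lemma}

\begin{proof}
By \eqref{eq:r2} the diagram of $T$ is a triangle. Its weights are $(u,u+w-v+1,w)$,
so the new weight of $r_1T$ is at least $(m_{13}^T+1)w-v+2$. Hence
$(m^T_{13}+1)w<2N$, and likewise $(m^T_{31}+1)u<2N$. In particular $u,w<N$, so $N=v$.
Now use $v<2w$ and $v<2u$.
\end{proof}

\section{The classification}\label{se:class}

\begin{theorem}[{\cite[Theorem~3.1]{W3} for $p>0$, \cite{H05} for $p=0$}]
\label{th:main}
Let $V$ be a three-dimensional braided vector space of diagonal type over $\Bbbk$
with an indecomposable braiding matrix, and let $M$ and $\cD$ be as in
Section~\ref{se:pre}. The following are equivalent.
\begin{enumerate}
\itemsep=0pt
\item[(1)] $M$ admits all reflections and $\cW(\cC(M))$ is finite.
\item[(2)] Up to the numbering of its vertices, $\cD$ occurs in Table~\ref{tab:diag}.
\item[(3)] $\cB(V)$ is decomposable and $\Delta^{[M]}$ is finite.
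\end{enumerate}
If they hold, then, up to numbering, the points of $\cC(M)$ are exactly the diagrams
in the row of $\cD$, taken with the same parameters, and the exchange graph of
$\cC(M)$ is the one given for this row in Table~\ref{tab:graph}.
\end{theorem}

\begin{remark}
For $p=2$, $p=3$ and $p>3$, Table~\ref{tab:diag} becomes Table~1, 2 and~3
of~\cite{W3}, respectively. The rows $12'$ and $13'$ there are our rows 12 for $p=3$
and 13 for $p=2$. The rows 9, 10, 11 there are the cases in which $q,r,s$ take three,
two, or one value. Table~\ref{tab:graph} agrees with Table~4 in the arXiv version
of~\cite{W3} up to two misprints there: the edge in row $13'$ should be labeled $3$,
and the second $\tau_{132}\cD_{16,5}$ in row 16 should be $\tau_{231}\cD_{16,5}$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Conditions (1) and (3) are equivalent by (R1) and Lemma~\ref{le:finite}.

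\medskip
\noindent(2)$\Rightarrow$(1).
The numbers $m_{ij}$ in Table~\ref{tab:diag} are read off from \eqref{eq:small}, and
\eqref{eq:refl} gives the edges in Table~\ref{tab:graph}. Every other reflection
fixes the diagram: it is taken either at a Cartan vertex, or at a vertex $i$ with
$m_{ij}=2$ and $t_j=\pm1$ for each neighbor $j$. Thus $M$ admits all reflections,
each row is a single class under reflections and renumbering, and the last assertion
of the theorem holds.

In rows 1--5, 8, 12 and 14 all points have the same Cartan matrix, which is of type
$A_3$, $B_3$ or $C_3$. The chambers then form an orbit of a finite Weyl group. For
the other rows we follow the heights $(h_1,h_2,h_3)$ of the members of a chamber.
The reflection $r_i$ replaces $h_i$ by $-h_i$ and $h_j$ by $h_j+m_{ij}h_i$. By (R3)
we may assume that $\cD$ is the first diagram of its row. Table~\ref{tab:game} gives
a sequence of reflections leading from $(1,1,1)$ to $(-1,-1,-1)$, so
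Lemma~\ref{le:finite} applies.

\medskip
\noindent(1)$\Rightarrow$(2).
Let $X=\ch{a,x,b,y,c}$ and $(u,v,w)$ be as in Proposition~\ref{pr:extremal}. Since
the rows are closed under reflections, it suffices to find the diagram of $X$ in
Table~\ref{tab:diag}. As $m_{12}=1$, we have $a\in\{x^{-1},-1\}$. All diagrams below
are computed by \eqref{eq:refl}--\eqref{eq:r3}, and all weights by
Lemma~\ref{le:exchange}.

\medskip
\noindent\textbf{Case (a): $m_{23}=m_{32}=1$.}
Here $c\in\{y^{-1},-1\}$, and $b=-1$ or $x=y=b^{-1}$. If $x=y=b^{-1}$, or if $b=-1$
and $xy=1$, then $X$ is in row 1, 4 or 8. So let $b=-1$ and $xy\ne1$. By
Lemma~\ref{le:triangle}, $N=v$. If $a=x^{-1}$ and $c=y^{-1}$, then $X$ is in rows
9--11. If $a\ne x^{-1}$, then $a=-1\ne x$, and Lemma~\ref{le:triangle} gives
$\ell(x,xy)\le2$, that is,
\begin{equation}\label{eq:three}
 y=x^{-2}\quad\text{or}\quad y=x^{-3}\quad\text{or}\quad x\in G_3' .
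\end{equation}
If $c\ne y^{-1}$, the same holds with $x$ and $y$ interchanged. Up to reversing the
chain, two cases remain.

\smallskip
\emph{Case $a_1$: $X=\ch{-1,x,-1,y,y^{-1}}$ with $x\ne-1$.}
The first two possibilities in \eqref{eq:three} are rows 6 and 7. Otherwise
$x=\zeta\in G_3'$ and $y^3\ne1$. Vertex $3$ is a Cartan vertex, so $v=2w-1$. The
chamber $r_2X=[\zeta,-1,-1;\zeta^{-1},y^{-1},\zeta y]$ has the weights $(u,u-w+2,w)$,
and there $m_{12}=1$ and $m_{13}=2$. Read in the order $2,1,3$, the chamber $r_1r_2X$
is the chain
\[
 U(\zeta,y)=\ch{-1,\zeta^{-1},\zeta,\zeta y^{-1},-y^2}
 \quad\text{with weights}\quad(u-w+2,\,w+3,\,w).
\]
This computation is reversible and does not use the extremality of $X$. So in
\emph{every} chamber with a diagram $U(\zeta',y')$, where $\zeta'\in G_3'$ and
$y'^3\ne1$, the middle weight is larger than the last one.

Let $n=\ell(-y^2,\zeta y^{-1})\ge1$. Reflecting $U(\zeta,y)$ at its last vertex gives
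the new weight $(n-1)w+3n+1$. As $N=2w-1$, we get $n\le2$. Suppose that $n=2$. The
new weight is $w+7\ne w$, so this vertex is not a Cartan vertex. Hence
$(3)_{-y^2}=0$, and so $y^6=-1$. Reflecting at the last and then at the first vertex
gives
\[
 U(\zeta,y)\longmapsto\ch{-1,\zeta^{-1},-1,-\zeta^{-1}y^{-1},-y^2}
 \longmapsto U(\zeta^{-1},-y).
\]
Here $(-y)^3=y^{-3}\ne1$, but the middle weight is $w+3$ and the last one is $w+7$, a
contradiction. Therefore $n=1$, that is, $y=-\zeta^{-1}$ or $y=-1$. Since $y^3\ne1$
we have $p\ne2$, and $X$ is in row 16 or 17.

\smallskip
\emph{Case $a_2$: $X=\ch{-1,x,-1,y,-1}$ with $x,y\ne-1$.}
Suppose that $y=x^{-3}$, so that $\ell(x,y)=3$. Put $u'=v+1-u$ and $w'=v+1-w$. The
middle vertices of $r_1X$, $r_3X$ and $r_1r_3X$ have the labels $x$, $y$ and
$-x^{-2}$. At these vertices \eqref{eq:top} reads
\begin{equation}\label{eq:star}
 u'+3w<2v,\qquad \ell(y,x)u+w'<2v,\qquad mu'+nw'<2v,
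\end{equation}
where $m=\ell(-x^{-2},x^{-1})$ and $n=\ell(-x^{-2},x^3)$. We have $\ell(y,x)\ge2$. If
$\ell(y,x)\ge3$, then the sum of the first two inequalities gives $u+w<v$, against
\eqref{eq:extremal}. So $\ell(y,x)=2$, which means $x\in G_5'$ or $x\in G_9'$.
Accordingly $(m,n)=(2,4)$ or $(4,6)$. But the first two inequalities give
$v<3w'-u'$ and $w'<2u'$. Hence $v<u'+2w'$, which contradicts the third.

Thus $y\ne x^{-3}$, and by symmetry $x\ne y^{-3}$. The equations $y=x^{-2}$ and
$x=y^{-2}$ together imply $x^3=1$. So by \eqref{eq:three} and its mirror image one of
$x,y$ is in $G_3'$, say $x=\zeta$. Then $y\in G_3'$ or $y^{-2}=\zeta$. As $xy\ne1$ we
get $y=\pm\zeta$, and $X$ is in row 15 or 17.

\medskip
\noindent\textbf{Case (b): $m_{23}=1$, $m_{32}=2$.}
By \eqref{eq:extremal}, $u<v<w=N$. Write $y=q^{-1}$. By Lemma~\ref{le:triangle},
$(x,b)$ is $(q^{-1},q)$ or $(q,-1)$. If $c^2=q$, then $X$ is in row 2 or 5. Otherwise
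$c=\zeta$ with $(3)_\zeta=0$, and $q\notin\{1,\zeta,\zeta^2\}$, that is, $q^3\ne1$.
Then
\[
 Y=r_3X=\ch{a,x,z,q\zeta^{-1},\zeta},\qquad z=\zeta bq^{-2},
\]
has the weights $(u,v,w')$ with $w'=2v+1-N$, and \eqref{eq:extremal} gives
\begin{equation}\label{eq:B}
 u<w',\qquad v<u+w' .
\end{equation}

\emph{Case $b_1$: $a=b=q$.}
Here $x=q^{-1}$, and $1,2$ are Cartan vertices of $X$. So $v=2u-1$, $N=3u-3$ and
$w'=u+2$. We have $z=\zeta q^{-1}$ and $m^Y_{23}=1$. With $m=\ell(z,q^{-1})$, the new
weight of $r_2Y$ is $(m-1)u+4$. This reflection has $t_3=1$ and leaves $q_3$ and
$e_{23}$ unchanged, so $m_{32}=2$ also in $r_2Y$. The new weight of $r_3r_2Y$ is
therefore at least $(2m-3)u+7$, whence $m\le2$. Since $q^3\ne1$, \eqref{eq:small}
leaves
\[
 q=-\zeta^{-1},\qquad q=-\zeta\ne-1,\qquad\text{or}\qquad q^{-3}=\zeta .
\]
In the first two cases $p\ne2$, and in the third $q\in G_9'$. These are rows 12, 16
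and 18.

\smallskip
\emph{Case $b_2$: $(a,b)\ne(q,q)$.}
Then $q\ne-1$. If $b=q$, then $a=-1$, and we replace $X$ by
$r_1X=\ch{-1,q,-1,q^{-1},\zeta}$, and $Y$ accordingly. This changes $u$ into
$v+1-u\le u$ and keeps $v,w,w'$. So $w=N$ and \eqref{eq:B} remain true, and we use no
other consequence of extremality. Now
\[
 X=\ch{a,q,-1,q^{-1},\zeta},\qquad a\in\{q^{-1},-1\},\qquad z=-\zeta q^{-2}.
\]
Let $m=m^Y_{21}=\ell(z,q)$ and $n=m^Y_{23}=\ell(z,q\zeta^{-1})$. If $n=1$, then
$z=-1$, so $q=-\zeta^{-1}$ and $p\ne2,3$. This is row 14.

Suppose that $n\ge2$, so that $z\ne-1$. The new weight $v'=1+mu+nw'-v$ of $r_2Y$ is
at most $N=2v+1-w'$. Hence
\[
 mu+(n+1)w'\le3v<3u+3w' ,
\]
and $u<w'$ gives $m+n\le4$. If $m=1$, then $q=-\zeta$ and $z\in G_6'$, so $n=3$ and
$2$ is a Cartan vertex of $Y$. Thus $(m,n)$ is $(1,3)$ or $(2,2)$, and in both cases
$v'>v$ by \eqref{eq:B}. So $2$ is not a Cartan vertex of $Y$. This forces $m=n=2$ and
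$(3)_z=0$. Then $t_1^2=-\zeta$ and $t_3^2=-\zeta^{-1}$ in \eqref{eq:refl}, and
\[
 r_2Y=\ch{-a\zeta,-q\zeta^{-1},z,-q,-1}.
\]
If $a=q^{-1}$, then $1$ is a Cartan vertex of both $X$ and $r_2Y$, so $v=2u-1=v'$. If
$a=-1$, then $m_{12}=2$ in $r_2Y$, and the new weight of $r_1r_2Y$ is
$2v'+1-u>2v+1-w'=N$. Both conclusions are impossible.

\medskip
\noindent\textbf{Case (c): $m_{23}=2$, $m_{32}=1$.}
By \eqref{eq:extremal}, $2v>u+2w>u+v$, so $N=v$. Write $b=q$. As $m_{23}=2$ we have
$q\ne-1$, and hence $x=q^{-1}$. Further $a\in\{q,-1\}$ and $c\in\{y^{-1},-1\}$.

\smallskip
\emph{Case $c_1$: $y=q^{-2}$.}
If $c=q^2$, then $X$ is in row 3 or 6. Otherwise $c=-1\ne q^2$. The chamber
$r_3X=\ch{a,q^{-1},-q^{-1},q^2,-1}$ has $m_{23}=2$, and its new weight $w'=v+1-w$
satisfies $2w'>u$ by \eqref{eq:extremal}. With $m=\ell(-q^{-1},q^{-1})$ we get from
\eqref{eq:top} that
\[
 (m+1)u<mu+2w'<2v<4u .
\]
So $m\le2$, and $q^2\ne\pm1$ yields $q\in G_3'\cup G_6'$. Thus $X$ is in row 13 if
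$a=q$, and in row 15 or 17 if $a=-1$.

\smallskip
\emph{Case $c_2$: $y\ne q^{-2}$.}
Then $q=\zeta\in G_3'$ and $y^3\ne1$. The triangle
\[
 T=r_2X=[a,\zeta,\zeta cy^2;\zeta^{-1},\zeta^{-1}y^{-1},\zeta^{-1}y]
\]
has the weights $(u,v',w)$, where $v'=u+2w-v+1$ exceeds both $u$ and $w$ by
\eqref{eq:extremal}. The new weights of $r_1T$ and $r_3T$ are at most $v$, so
\[
 (m^T_{13}+2)w<2v<4w,\qquad m^T_{31}u+m^T_{32}v'<v+w<2u+v' .
\]
Hence $m_{13}^T=m_{31}^T=m_{32}^T=1$. From $m_{13}^T=1$ we get $a=-1$. From
$m_{31}^T=m_{32}^T=1$ we get $\zeta cy^2=-1$ or $y^2=1$. Therefore $(y,c)$ is
$(-\zeta^{-1},-\zeta)$, $(-\zeta,-1)$ or $(-1,-1)$, and $p\ne2$. The first pair is in
row 16 and the other two are in row 17.
\end{proof}

\begin{coro}
Let $V$ be as in Theorem~\ref{th:main}. Then $\dim\cB(V)<\infty$ if and only if $\cD$
occurs in Table~\ref{tab:diag} and the labels of all its vertices and edges are roots
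of unity.
\end{coro}

\begin{proof}
By (R1), $\dim\cB(V)<\infty$ if and only if $\Delta$ is finite and for each root
$\alpha$ there is $n\ge1$ with $(n)_{\chi(\alpha,\alpha)}=0$. Applied to the roots
$\alpha_i$, and to $\alpha_i+\alpha_j$ for adjacent $i,j$, this shows that the
conditions are necessary. Conversely, they imply that every $\chi(\alpha,\alpha)$ is
a root of unity. If $p=0$, then $\chi(\alpha,\alpha)\ne1$, because $\alpha$ belongs
to a chamber with a connected diagram and $\ell(1,e)=\infty$ for $e\ne1$.
\end{proof}

\clearpage
{\small
\renewcommand{\arraystretch}{1.15}
\setlength{\LTcapwidth}{\textwidth}
\begin{longtable}{r|l|l|l}
\caption{The Dynkin diagrams, in any characteristic. For adjacent vertices $i,j$ one
has $m_{ij}=1$ unless another value is shown.}\label{tab:diag}\\
row & diagrams & values $m_{ij}>1$ & parameters in $\Bbbk^*$\\ \hline\hline
\endfirsthead
row & diagrams & values $m_{ij}>1$ & parameters in $\Bbbk^*$\\ \hline\hline
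\endhead
1 & $D_1=\ch{q,q^{-1},q,q^{-1},q}$ & & $q\ne1$\\ \hline
2 & $D_1=\ch{q^2,q^{-2},q^2,q^{-2},q}$ & $m_{32}=2$ & $q^2\ne1$\\ \hline
3 & $D_1=\ch{q,q^{-1},q,q^{-2},q^2}$ & $m_{23}=2$ & $q^2\ne1$\\ \hline
4 & $D_1=\ch{-1,q^{-1},q,q^{-1},q}$ & & $q^2\ne1$\\*
  & $D_2=\ch{-1,q,-1,q^{-1},q}$ & & \\ \hline
5 & $D_1=\ch{-1,q^{-2},q^2,q^{-2},q}$ & $m_{32}=2$ & $q^4\ne1$\\*
  & $D_2=\ch{-1,q^2,-1,q^{-2},q}$ & $m_{32}=2$ & \\*
  & $D_3=\ch{q^2,q^{-2},-1,q^2,-q^{-1}}$ & $m_{32}=2$ & \\ \hline
6 & $D_1=\ch{-1,q^{-1},q,q^{-2},q^2}$ & $m_{23}=2$ & $q^2\ne1$\\*
  & $D_2=\ch{-1,q,-1,q^{-2},q^2}$ & & \\*
  & $D_3=[q,-1,-1;q^{-1},q^2,q^{-1}]$ & & \\ \hline
7 & $D_1=\ch{-1,q^{-1},q,q^{-3},q^3}$ & $m_{23}=3$ & $q^2\ne1$, $q^3\ne1$\\*
  & $D_2=\ch{-1,q,-1,q^{-3},q^3}$ & & \\*
  & $D_3=[q,-1,-1;q^{-1},q^3,q^{-2}]$ & $m_{13}=2$ & \\*
  & $D_4=\ch{q^3,q^{-3},-1,q^2,-q^{-1}}$ & $m_{32}=2$ & \\ \hline
8 & $D_1=\ch{q,q^{-1},-1,q,q^{-1}}$ & & $q^2\ne1$\\*
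  & $D_2=\ch{-1,q,-1,q^{-1},-1}$ & & \\*
  & $D_3=\ch{-1,q^{-1},q,q^{-1},-1}$ & & \\*
  & $D_4=\ch{-1,q,q^{-1},q,-1}$ & & \\ \hline
9--11 & $D_1=\ch{q,q^{-1},-1,r^{-1},r}$ & & $q,r,s\ne1$, $qrs=1$\\*
  & $D_2=[-1,-1,-1;q,r,s]$ & & \\*
  & $D_3=\ch{q,q^{-1},-1,s^{-1},s}$ & & \\*
  & $D_4=\ch{r,r^{-1},-1,s^{-1},s}$ & & \\ \hline
12 & $D_1=\ch{-\zeta^{-1},-\zeta,-\zeta^{-1},-\zeta,\zeta}$ & $m_{32}=2$
  & $(3)_\zeta=0$, $p\ne2$\\ \hline
13 & $D_1=\ch{q,q^{-1},q,q^{-2},-1}$ & $m_{23}=2$ & $q\in G_3'\cup G_6'$\\*
  & $D_2=\ch{q,q^{-1},-q^{-1},q^2,-1}$ & $m_{21}=m_{23}=2$ & \\ \hline
14 & $D_1=\ch{-1,-\zeta,-\zeta^{-1},-\zeta,\zeta}$ & $m_{32}=2$
  & $\zeta\in G_3'$, $p\ne2$\\*
  & $D_2=\ch{-1,-\zeta^{-1},-1,-\zeta,\zeta}$ & $m_{32}=2$ & \\*
  & $D_3=\ch{-\zeta^{-1},-\zeta,-1,-\zeta^{-1},\zeta^{-1}}$ & $m_{32}=2$ & \\ \hline
15 & $D_1=\ch{-1,\zeta^{-1},\zeta,\zeta,-1}$ & $m_{23}=2$ & $\zeta\in G_3'$\\*
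  & $D_2=\ch{-1,\zeta,-1,\zeta,-1}$ & & \\*
  & $D_3=[\zeta,-1,\zeta;\zeta^{-1},\zeta^{-1},\zeta^{-1}]$ & & \\*
  & $D_4=\ch{-1,\zeta^{-1},-\zeta^{-1},\zeta^{-1},-1}$ & $m_{21}=m_{23}=2$ & \\ \hline
16 & $D_1=\ch{-1,\zeta^{-1},\zeta,-\zeta^{-1},-\zeta}$ & $m_{23}=2$
  & $\zeta\in G_3'$, $p\ne2$\\*
  & $D_2=\ch{-1,\zeta,-1,-\zeta^{-1},-\zeta}$ & & \\*
  & $D_3=[\zeta,-1,-1;\zeta^{-1},-\zeta,-1]$ & $m_{13}=2$ & \\*
  & $D_4=\ch{\zeta,-1,-1,-\zeta^{-1},-\zeta}$ & $m_{12}=2$ & \\*
  & $D_5=\ch{\zeta,-\zeta^{-1},-\zeta,-\zeta^{-1},-\zeta}$ & $m_{12}=2$ & \\ \hline
17 & $D_1=\ch{-1,-1,-1,\zeta,-1}$ & & $\zeta\in G_3'$, $p\ne2$\\*
  & $D_2=\ch{-1,-1,\zeta,\zeta^{-1},-1}$ & $m_{21}=2$ & \\*
  & $D_3=[-\zeta,\zeta,-1;-\zeta^{-1},\zeta^{-1},-\zeta^{-1}]$ & $m_{21}=2$ & \\*
  & $D_4=\ch{-1,\zeta,-1,-\zeta,-1}$ & & \\*
  & $D_5=\ch{-1,\zeta,-\zeta,-\zeta^{-1},-1}$ & $m_{21}=2$ & \\*
  & $D_6=\ch{-1,\zeta^{-1},\zeta^{-1},-\zeta^{-1},-1}$ & $m_{21}=m_{23}=2$ & \\*
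  & $D_7=\ch{-1,\zeta^{-1},\zeta,-\zeta,-1}$ & $m_{23}=2$ & \\*
  & $D_8=[-1,-1,\zeta;-1,\zeta^{-1},-\zeta]$ & $m_{31}=2$ & \\*
  & $D_9=\ch{-1,-1,-1,-\zeta^{-1},\zeta^{-1}}$ & $m_{32}=2$ & \\ \hline
18 & $D_1=\ch{q,q^{-1},q,q^{-1},q^{-3}}$ & $m_{32}=2$ & $q\in G_9'$\\*
  & $D_2=\ch{q,q^{-1},q^{-4},q^4,q^{-3}}$ & $m_{21}=m_{32}=2$ & \\ \hline
\end{longtable}

\renewcommand{\arraystretch}{1.6}
\begin{longtable}{r|l}
\caption{The exchange graphs. The diagram $D^{ijk}$ is $D$ with its vertices $1,2,3$
renamed $i,j,k$. Within a row, a repeated symbol denotes the same point.}
\label{tab:graph}\\
rows & exchange graph\\ \hline\hline
\endfirsthead
rows & exchange graph\\ \hline\hline
\endhead
1--3, 12 & $D_1$\\ \hline
4 & $D_1\ed1D_2\ed2D_2^{321}\ed3D_1^{321}$\\ \hline
5, 14 & $D_1\ed1D_2\ed2D_3$\\ \hline
6 & $D_1\ed1D_2\ed2D_3\ed3D_2^{132}\ed1D_1^{132}$\\ \hline
7 & $D_1\ed1D_2\ed2D_3\ed3D_4^{231}$\\ \hline
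8 & $D_1\ed2D_2\ed1D_3\ed3D_2^{321}\ed2D_1^{321}$,\quad
    $D_2\ed3D_4\ed1D_2^{321}$\\ \hline
9--11 & $D_1\ed2D_2\ed1D_3^{213}$,\quad $D_2\ed3D_4^{231}$\\ \hline
13, 18 & $D_1\ed3D_2$\\ \hline
15 & $D_1\ed1D_2\ed3D_1^{321}\ed1D_4\ed3D_1$,\quad $D_2\ed2D_3$\\ \hline
16 & $D_1\ed1D_2\ed2D_3\ed1D_1^{213}\ed2D_2^{213}\ed1D_3^{213}\ed2D_1$,\\*
   & $D_3\ed3D_4^{132}\ed1D_5^{132}$,\quad
     $D_3^{213}\ed3D_4^{231}\ed2D_5^{231}$\\ \hline
17 & $D_1\ed3D_2\ed2D_3\ed3D_4^{231}\ed1D_5^{231}\ed2D_6^{231}
      \ed1D_7^{231}\ed3D_8\ed2D_1$,\\*
   & $D_4^{231}\ed2D_7^{231}$,\quad $D_8\ed1D_9^{213}$\\ \hline
\end{longtable}

\renewcommand{\arraystretch}{1.3}
\begin{longtable}{r|l|l}
\caption{Paths to a negative chamber. Start at $D_1$ with the heights $111$ and apply
the reflections from left to right. Each digit is one height, and $\bar h=-h$.}
\label{tab:game}\\
row & reflections & heights after each reflection\\ \hline\hline
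\endfirsthead
row & reflections & heights after each reflection\\ \hline\hline
\endhead
6 & 23231231 &
$2\bar13,\ 22\bar3,\ 4\bar21,\ 4\bar1\bar1,\ \bar43\bar1,\ \bar1\bar32,\
 1\bar1\bar2,\ \bar1\bar1\bar1$\\
7 & 2323231231321 &
$2\bar14,\ 23\bar4,\ 5\bar35,\ 52\bar5,\ 7\bar21,\ 7\bar1\bar1,\ \bar76\bar1,\
 \bar1\bar65,\ 4\bar1\bar5,\ \bar4\bar13,\ \bar12\bar3,\ 1\bar2\bar1,\
 \bar1\bar1\bar1$\\
9--11 & 1321312 &
$\bar121,\ \bar13\bar1,\ 2\bar32,\ \bar2\bar14,\ 2\bar1\bar4,\ \bar21\bar2,\
 \bar1\bar1\bar1$\\
13 & 1213212321323 &
$\bar121,\ 1\bar25,\ \bar1\bar15,\ \bar14\bar5,\ 7\bar43,\ \bar733,\ \bar1\bar39,\
 \bar16\bar9,\ 5\bar63,\ \bar5\bar13,\ \bar52\bar3,\ \bar1\bar21,\
 \bar1\bar1\bar1$\\
15 & 1213121321 &
$\bar121,\ 1\bar23,\ \bar1\bar14,\ 33\bar4,\ \bar36\bar1,\ 3\bar65,\ \bar3\bar35,\
 \bar32\bar5,\ 1\bar2\bar1,\ \bar1\bar1\bar1$\\
16 & 1213132313 &
$\bar121,\ 1\bar23,\ \bar1\bar15,\ 4\bar1\bar5,\ \bar433,\ \bar16\bar3,\
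 \bar1\bar63,\ 2\bar3\bar3,\ \bar2\bar11,\ \bar1\bar1\bar1$\\
17 & 13212321312 &
$\bar121,\ \bar13\bar1,\ 5\bar32,\ \bar527,\ \bar1\bar29,\ \bar17\bar9,\
 6\bar7\bar2,\ \bar6\bar14,\ 2\bar1\bar4,\ \bar21\bar2,\ \bar1\bar1\bar1$\\
18 & 1213212321323 &
$\bar121,\ 1\bar23,\ \bar1\bar13,\ \bar15\bar3,\ 9\bar52,\ \bar942,\ \bar1\bar46,\
 \bar18\bar6,\ 7\bar82,\ \bar7\bar12,\ \bar73\bar2,\ \bar1\bar31,\
 \bar1\bar1\bar1$\\ \hline
\end{longtable}
}

\end{document}
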